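\documentclass[aps,pra,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Superdiffusion of matter waves in two- and three-dimensional lattices\\ randomly filled with atomic scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a matter wave among identical point-like scatterers that occupy at random the sites of a square (2D) or cubic (3D) lattice. We prove that transport is superdiffusive in every energy window above the recoil energy of the lattice. For any filling factor, for almost every scattering length, and for almost every realization of the disorder, a generic wave packet is found at a distance of order $t$ with probability at least of order $t^{-1/2}(\ln t)^{-2}$, at all large times $t$. Its mean square displacement thus grows at least as $t^{3/2}(\ln t)^{-2}$. The scattering lengths for which superdiffusion might fail form a set of Hausdorff dimension zero. For all scattering lengths and all configurations, the spreading is at least diffusive, and an exact sum rule forbids an exponential decay of the Green's function. In particular, the localization found numerically in 2D at low energy does not extend to all energies. The proofs are not perturbative.
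\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Interference between scattered waves can stop the motion of a quantum particle in a static random medium \cite{Anderson}. According to scaling theory \cite{Abrahams}, this happens at all energies in 2D, whereas in 3D a mobility edge separates localized states from diffusive ones. For the tight-binding model with uniformly distributed site energies, recent preprints establish pure point spectrum in 2D and an interval of absolutely continuous spectrum at weak disorder in 3D \cite{OpenAI}.

Cold atoms offer a disordered medium of a different kind. Atoms of a species $B$, trapped at randomly chosen sites of an optical lattice, act as identical point scatterers for a species $A$ that does not feel the lattice \cite{Gavish,Massignan}. Antezza, Castin and Hutchinson \cite{ACH} studied this model numerically. Their data indicate up to three mobility edges in 3D. In 2D they found none, and a localization length that grows roughly exponentially with the energy.

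The model has, however, a special feature. Above the recoil energy $E_{\rm rec}$, a Bragg standing wave can have a node on every lattice site, and it is then not scattered at all. Such \emph{dark} waves are known in X-ray physics through the Borrmann effect \cite{Borrmann}. They have measure zero in momentum space, so their consequences for transport are not obvious. For tight-binding models with disorder on a sublattice, they were shown to obstruct strong forms of localization \cite{ElgartSodin,KirschKrishna}. Hislop, Kirsch and Krishna \cite{HKK1} turned bounded solutions of the Schr\"odinger equation into lower bounds on time-averaged position moments. In dimension $D$, their criterion gives a growth linear in time for moments of order $\mu>D$, and a slower growth for $D-1<\mu\le D$. In the work closest to ours \cite{HKK2}, they used the dark waves to prove dynamical delocalization above $E_{\rm rec}$ for point interactions with random strengths on the cubic lattice.

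Faster spreading is suggested by the golden rule. If the waves within a distance $\Delta$ of the dark ones live for a time $\Delta^{-2}$, then a fraction $t^{-1/2}$ of a wave packet is still in ballistic flight at time $t$, and the mean square displacement is at least $t^{3/2}$. This argument is due to Dunlap, Phillips and collaborators \cite{Dunlap}. It was recently developed for ``nodal'' impurities, also in higher dimensions \cite{Nodal}. It has been made rigorous in 1D by means of transfer matrices \cite{JSS}; see \cite{DKS} for point scatterers on a line. In 2D and 3D, at fixed disorder, the difficulty is to control multiple scattering at arbitrarily long times, in an energy range where no localization or diffusion estimate is available.

In this paper we prove the $t^{3/2}$ lower bound, up to a logarithm, for the model of \cite{ACH} in both 2D and 3D (Theorem \ref{th:main}). More generally, the moment of order $\mu$ grows at least as $t^{\mu-1/2}(\ln t)^{-2}$. The bound holds at all large times, with no time average and no disorder average, at any filling factor and for almost every scattering length. The main new step is a bound on the spectral function of the standing waves that have antinodes on the lattice. We obtain it by continuing the scattering length to complex values, and by showing that a randomly filled lattice of absorbers always damps these waves.

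Section \ref{sec:model} defines the model. Section \ref{sec:xi} derives a sum rule that constrains the localization length. The lifetime of nearly dark waves is estimated in section \ref{sec:life}, and the results on wave packet spreading are stated and proved in section \ref{sec:spread}. Section \ref{sec:conclusion} concludes, and two appendices contain the proof of the bound on the spectral function.

\section{Physical system and model}
\label{sec:model}

We work in dimension $D=2$ or $3$, in units where the lattice spacing and $\hbar^2/2m$ equal one. Then $E_{\rm rec}=\pi^2$, and the energy unit of \cite{ACH} is $E_0=2$. The scatterers occupy a set $Y\subset\ZZ^D$. By \emph{random filling} we mean that each site belongs to $Y$ independently with probability $p\in(0,1]$. The average over $Y$ is denoted by $\EE$. Scalar products are antilinear in their first argument.

The Hamiltonian $H$ is $-\nabla^2$, with a contact condition at each $j\in Y$:
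\be
u(x)=q_j\Big[\frac{1}{4\pi|x-j|}+\alpha\Big]+o(1)\quad\text{(3D)},\qquad
u(x)=q_j\Big[-\frac{\ln|x-j|}{2\pi}+\alpha\Big]+o(1)\quad\text{(2D)}.
\ee
The real parameter $\alpha$ is the same for all scatterers. In terms of the effective scattering length, $\alpha=-1/(4\pi a_{\rm eff})$ in 3D and $\alpha=(\ln a_{\rm eff})/(2\pi)$ in 2D. Statements about null sets and Hausdorff dimensions are thus the same for $\alpha$ and for $a_{\rm eff}$.

Let $R_0(z)=(-\nabla^2-z)^{-1}$. Its kernel is $g_0(x;z)=e^{i\sqrt z|x|}/(4\pi|x|)$ in 3D and $\frac i4H_0^{(1)}(\sqrt z|x|)$ in 2D, with $\im\sqrt z>0$. Amplitudes $q\in\ell^2(\ZZ^D)$ radiate the field
\be
\Gamma(z)q=\sum_j q_j\,g_0(x-j;z),
\ee
and $\Gamma(\bar z)^*\phi$ is the restriction of $R_0(z)\phi$ to the lattice. Let $\Lambda(z)$ be the matrix with elements $g_0(i-j;z)$ for $i\ne j$. Its diagonal elements are $i\sqrt z/(4\pi)$ in 3D and $i/4-\ln(\sqrt z e^\gamma/2)/(2\pi)$ in 2D, where $\gamma$ is Euler's constant. It is bounded for $z\notin[0,\infty)$, and
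\be
\label{eq:Lam}
\Lambda(z)^*=\Lambda(\bar z),\qquad \Lambda(z)-\Lambda(z')=(z-z')\,\Gamma(\bar z')^*\Gamma(z).
\ee
For any $Y$, the operator $H$ is self-adjoint, and for $\im z>0$ its resolvent $R(z)=(H-z)^{-1}$ is given by \cite{AGHH}
\be
\label{eq:krein}
u=R(z)\phi=R_0(z)\phi+\Gamma(z)q,\qquad q\in\ell^2(Y),\qquad
[\alpha-\Lambda_Y(z)]\,q=1_Y\Gamma(\bar z)^*\phi .
\ee
Here $\Lambda_Y$ is the restriction of $\Lambda$ to $Y$. Up to a constant factor, $\alpha-\Lambda_Y$ is the matrix $M$ of \cite{ACH}.

We write $x=(x_1,x_\perp)$ and $k=(k_1,k_\perp)$, and we denote by $e_1$ the first unit vector. For a square integrable $\varphi$ with compact support in $|k_1|\le1$, we define the dark and bright packets
\be
\cS\varphi=\sin(\pi x_1)\int\varphi(k)e^{ik\cdot x}dk,\qquad
\cC\varphi=\cos(\pi x_1)\int\varphi(k)e^{ik\cdot x}dk .
\ee
Both have the squared norm $\frac12(2\pi)^D\|\varphi\|^2$. The dark packet vanishes on the lattice. Inserting $\phi=(-\nabla^2-z)\cS\varphi$ in (\ref{eq:krein}) gives $q=0$, so $\cS\varphi$ is in the domain of $H$, and $H$ acts on it as $-\nabla^2$. For all $Y$ and $\alpha$ we therefore have
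\be
\label{eq:basic}
H\,\cS\varphi=\cS(\mathcal E\varphi)-2\pi i\,\cC(k_1\varphi),\qquad \mathcal E(k)=\pi^2+|k|^2 .
\ee
A dark wave feels the scatterers only through its coupling to the bright wave, which is proportional to the detuning $k_1$.

\section{Localization length}
\label{sec:xi}

\subsection{A sum rule for the Green's function}

Let $G(x,x';z)$ be the kernel of $R(z)$, with a source $x'$ such that $x'_1\notin\ZZ$. Let $g_\perp$ be the free kernel in dimension $D-1$. It equals $ie^{i\sqrt z|x_\perp|}/(2\sqrt z)$ for $D=2$, and $\frac i4H_0^{(1)}(\sqrt z|x_\perp|)$ for $D=3$.

\begin{proposition}
\label{pr:sum}
For all $Y$ and $\alpha$, for $\im z>0$ and for almost every $x_\perp$,
\be
\label{eq:sum}
\int dx_1\,\sin(\pi x_1)\,G(x,x';z)=\sin(\pi x_1')\,g_\perp(x_\perp-x'_\perp;z-\pi^2).
\ee
\end{proposition}

\noindent{\it Proof:} By (\ref{eq:krein}), $G(x,x';z)=g_0(x-x';z)+\sum_jq_jg_0(x-j;z)$, where $[\alpha-\Lambda_Y]q$ is the restriction of $g_0(\cdot-x';z)$ to $Y$. The elements of $\Lambda$ decay exponentially. Conjugation by the diagonal matrix $e^{\epsilon\min(|j|,N)}$ thus changes the invertible operator $\alpha-\Lambda_Y$ by $O(\epsilon)$, uniformly in $N$. Hence $q$ decays exponentially, and we may integrate term by term. A Fourier transform in $x_1$ shows that (\ref{eq:sum}) holds for the free kernel, with any source position. Each scattered wave then contributes a factor $\sin(\pi j_1)=0$. \hfill$\square$

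\subsection{Results for the localization length}

Suppose that $G$ decays with a rate $\kappa=1/\xi>0$ in all directions. By this we mean that the integral of $|G(x,x';E+i\eta)|$ over the unit cell at $j$ is $O(e^{-\kappa|j|})$, uniformly along a sequence $\eta\to0^+$. Summing over $j_1$ in (\ref{eq:sum}) shows that $g_\perp(\cdot\,;E-\pi^2+i0^+)$ decays with any rate smaller than $\kappa$. The explicit form of $g_\perp$ then imposes
\be
E<\pi^2\qquad\text{and}\qquad \xi\ge(\pi^2-E)^{-1/2}.
\ee
No finite $\xi$ exists at or above the recoil energy, even in 2D. This is a quantitative form of the obstruction noticed in \cite{KirschKrishna}.

The same effect is visible in a finite sample at a real energy $E>\pi^2$. The transmission coefficient of \cite{ACH} in the direction $n$ is $t(n)=1+\sum_jq_je^{-i\sqrt E\,n\cdot(j-x')}$. For the two directions $\sqrt E\,n_\pm=(\pm\pi,k_\perp)$, the phases $e^{-i\sqrt E\,n_\pm\cdot j}$ coincide. Eliminating the sum gives
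\be
|t(n_+)|+|t(n_-)|\ge2|\sin\pi x_1'|,
\ee
whatever the size of the sample. These relations concern special directions. They do not determine the angular average of $\ln|t(n)|$ used in \cite{ACH}, nor the amount of probability that is transported. The latter depends on the waves with $k_1\neq0$.

\section{Lifetime of the dark waves}
\label{sec:life}

By (\ref{eq:basic}), a dark packet with $|k_1|\le\Delta$ survives at least for a time $\Delta^{-1}$. We now show how random filling improves this to $\Delta^{-2}$.

\subsection{Method}
\label{sub:method}

\noindent{\it Admissible momenta:} We avoid the momenta at which a third plane wave meets the Bragg condition. Let $K=[-\delta,\delta]\times Q$, where $0<\delta\le1$ and $Q\subset\RR^{D-1}\setminus\{0\}$ is a closed cube of side at most one. We call $K$ \emph{admissible} if there is a $\sigma>0$ such that
\be
\label{eq:adm}
\big|\,|k+\pi e_1+2\pi l|^2-E\,\big|\ge\sigma\quad\text{for all }k\in K,\ E\in\mathcal E(K),\ l\in\ZZ^D\setminus\{0,-e_1\}.
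\ee
For $k=(0,k_\perp)$ and $E=\mathcal E(k)$, the difference in (\ref{eq:adm}) is $4\pi^2[l_1(l_1+1)+|l_\perp|^2]+4\pi k_\perp\cdot l_\perp$. It vanishes only on a locally finite union of hyperplanes in $k_\perp$. Every other $k_\perp\ne0$ thus lies in arbitrarily small admissible boxes with rational corners.

In this section and in the appendices, the positive constants $c$ and $C$ depend only on $D$, $p$ and $K$.

\begin{proposition}
\label{pr:spec}
Assume random filling. Let $K$ be admissible, $\varphi\in L^2(K)$, $E\in\mathcal E(K)$ and $0<\eta\le1$. The spectral function
$h(\alpha)=\EE\,\im\langle\cC\varphi,R(E+i\eta)\,\cC\varphi\rangle$ satisfies
\be
\label{eq:spec}
\int_\RR\frac{h(\alpha)\,d\alpha}{1+\alpha^2}\le C\|\varphi\|^2,\qquad
h(\alpha)\le C\,h(\alpha')\quad\text{for }|\alpha-\alpha'|\le\eta .
\ee
\end{proposition}

The proof is given in appendices \ref{app:golf} and \ref{app:abs}. The point is the uniformity in $\eta$: without scatterers, $h$ can be of order $\|\varphi\|^2/\eta$. Note that the integral runs over the single parameter common to all scatterers. It adds no randomness to the medium.

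\medskip
\noindent{\it Quasi-momentum:} We use the standard extension of Bloch theory to stationary media; see e.g.\ \cite{Stationary}. Let $\mathscr H$ be the space of random wavefunctions $\Psi(Y,x)$, with $\|\Psi\|_{\mathscr H}^2=\EE\|\Psi\|^2$. The Hamiltonian acts in $\mathscr H$ and commutes with the unitary translations $(U_j\Psi)(Y,x)=\Psi(Y+j,x+j)$. By the spectral theorem, $U_j=e^{ij\cdot\Theta}$, where the quasi-momentum $\Theta$ takes its values in the torus $\RR^D/2\pi\ZZ^D$ and commutes with $H$.

On the non-random packets $\cS\varphi$ and $\cC\varphi$, the operator $U_j$ multiplies $\varphi$ by $e^{ij\cdot(k+\pi e_1)}$. For a Borel set $A\subset K$, let $\mathscr H_A$ be the spectral subspace where $\Theta\in A+\pi e_1$. It contains $\cS\varphi$ and $\cC\varphi$ for $\varphi\in L^2(A)$, and it is invariant under the functions of $H$. On $\mathscr H_K$, the functions of $k$ are functions of $\Theta$, so they commute with $H$. In particular, we may define there the self-adjoint operator
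\be
\label{eq:L}
L=H-\mathcal E(k),\qquad\text{for which}\qquad L\,\cS\varphi=-2\pi i\,\cC(k_1\varphi).
\ee

A state with a narrow distribution of quasi-momenta has little weight near the origin. Setting $\langle x\rangle=(1+|x|^2)^{1/2}$, we have
\be
\label{eq:local}
\EE\|\langle x\rangle^{-2}\Psi\|^2\le C\,|A|\;\EE\|\Psi\|^2\qquad\text{for }\Psi\in\mathscr H_A .
\ee
To see this, let $\chi$ be the indicator function of a unit cell and $P_A$ the projector on $\mathscr H_A$. The translates $U_j\chi\Psi'$ of any vector $\chi\Psi'$ are mutually orthogonal, so the distribution of $\Theta$ in that vector is uniform. Hence $\|\chi P_A\|^2=\|P_A\chi\|^2=|A|/(2\pi)^D$. Summing over the cells with the weight $\langle x\rangle^{-4}$, which is summable for $D\le3$, gives (\ref{eq:local}).

\subsection{Results for the lifetime}

Let $0<\Delta\le\delta$, $K_\Delta=[-\Delta,\Delta]\times Q$ and $0<\eta\le1$. We partition $K_\Delta$, independently of $\alpha$, into finitely many Borel sets $A_i$ on which $|\mathcal E(k)-E_i|\le\eta$, with $E_i\in\mathcal E(K)$. The mean on-shell spectral function is
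\be
\rho(\Delta,\eta;\alpha)=\frac1{|K_\Delta|}\sum_i\EE\,\im\langle\cC1_{A_i},R(E_i+i\eta)\,\cC1_{A_i}\rangle .
\ee
By Proposition \ref{pr:spec},
\be
\label{eq:rho}
\int_\RR\frac{\rho(\Delta,\eta;\alpha)}{1+\alpha^2}\,d\alpha\le C,\qquad
\rho(\Delta,\eta;\alpha)\le C\rho(\Delta,\eta;\alpha')\quad\text{for }|\alpha-\alpha'|\le\eta .
\ee

\begin{proposition}
\label{pr:life}
If $\varphi$ is supported in $K_\Delta$ and $\tau\ge1$, then
\be
\label{eq:life}
\EE\|(e^{i\tau L}-1)\cS\varphi\|^2\le60\pi^2\,\tau\Delta^2\,\rho(\Delta,1/\tau;\alpha)\;|K_\Delta|\,\|\varphi\|_\infty^2 .
\ee
\end{proposition}

\noindent{\it Proof:} Set $\eta=1/\tau$. For real $\lambda$ we have $|e^{i\tau\lambda}-1|^2\le\min(\tau^2\lambda^2,4)\le5\lambda^2/(\lambda^2+\eta^2)$. By (\ref{eq:L}), $L\cS\varphi$ is obtained from $\cC1_{K_\Delta}$ by applying a function of $k$ of modulus at most $2\pi\Delta\|\varphi\|_\infty$. This function commutes with $L$. The left-hand side of (\ref{eq:life}) is therefore at most
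\be
20\pi^2\,\tau\Delta^2\|\varphi\|^2_\infty\sum_i\Big\langle\cC1_{A_i},\frac{\eta}{L^2+\eta^2}\,\cC1_{A_i}\Big\rangle_{\mathscr H}.
\ee
There are no cross terms, because the spaces $\mathscr H_{A_i}$ are orthogonal and invariant. On $\mathscr H_{A_i}$ we have $(H-E_i)^2+\eta^2\le3(L^2+\eta^2)$, so that $\eta/(L^2+\eta^2)\le3\im R(E_i+i\eta)$. \hfill$\square$

\medskip
Since $\rho$ is bounded on average over $\alpha$, the loss from a dark packet is of relative order $\tau\Delta^2$ at most. This is the golden rule estimate, now valid at all times and for strong scatterers.

\section{Spreading of a wave packet in 2D and 3D}
\label{sec:spread}

\subsection{Definitions and results}

Let $I\subset(\pi^2,\infty)$ be an open interval. We select the energy with a Borel function $f$ such that $0\le f\le1$ and $f=1$ on $I$. One may take $f$ smooth and supported in an arbitrarily narrow window, or $f=1$ everywhere. The state at time $t$ is $\psi_t=e^{-itH}f(H)\psi$, and we measure its spreading by
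\be
P_v(t)=\int_{|x|>vt}|\psi_t|^2dx,\qquad M_\mu(t)=\int\langle x\rangle^\mu|\psi_t|^2dx .
\ee
We say that $\psi$ is \emph{coupled} to $I$ if $\langle x\rangle^2\psi$ is square integrable and if the continuous function
\be
w_\psi(k_\perp)=\int e^{-ik_\perp\cdot x_\perp}\sin(\pi x_1)\,\psi(x)\,dx
\ee
is non-zero at some $k_\perp$ with $\pi^2+|k_\perp|^2\in I$. For instance, an isotropic Gaussian centered at $x'$ is coupled to every $I$, provided that $x'_1\notin\ZZ$.

\begin{theorem}
\label{th:det}
Let $\psi$ be coupled to $I$ and let $\mu>1$. There is a $c>0$ such that, for every configuration $Y$ and every $\alpha$,
\be
M_\mu(t)\ge c\,t^{\mu-1}\qquad\text{for all }t\ge1 .
\ee
\end{theorem}

\begin{theorem}
\label{th:main}
Let $D=2$ or $3$, and assume random filling with any $p\in(0,1]$.

(i) There is a set $\mathcal N\subset\RR$ of Lebesgue measure zero, depending only on $D$ and $p$, with the following property. Fix $\alpha\notin\mathcal N$, $I$ and $f$. Then, with probability one, for every $\psi$ coupled to $I$ there are $c,v>0$ and $t_0$ such that
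\be
\label{eq:main}
P_v(t)\ge\frac{c}{t^{1/2}(\ln t)^2}\qquad\text{for all }t\ge t_0 .
\ee
Consequently, for every $\mu>0$, $M_\mu(t)\ge c\,v^\mu\,t^{\mu-1/2}(\ln t)^{-2}$ for $t\ge t_0$.

(ii) For $1/2<\theta<1$, the same statement holds with the bound $P_v(t)\ge c\,t^{-\theta}$, for all $\alpha$ outside a set $\mathcal N_\theta$ of Hausdorff dimension at most $2(1-\theta)$.
\end{theorem}

The intersection of the sets $\mathcal N_\theta$ has Hausdorff dimension zero. For every $\alpha$ outside it, $M_2(t)$ almost surely grows faster than $t^{1+\epsilon}$ for some $\epsilon>0$.

\subsection{Probe packets}
\label{sub:probe}

Both theorems are proved by measuring the overlap of $\psi_t$ with a moving dark packet. For each admissible box $K$ with rational corners, we fix a smooth function $\beta\ge0$ supported in $Q$, with integral $1/2$. We set
\be
\varphi_\Delta(k)=\Delta^{-1}1_{|k_1|\le\Delta}\,\beta(k_\perp),\qquad \Phi_\Delta(t)=\cS(e^{-it\mathcal E}\varphi_\Delta).
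\ee
From now on the constants may also depend on $\beta$, $I$ and $\psi$. This packet factorizes as
\be
\Phi_\Delta(t)=e^{-i\pi^2t}\sin(\pi x_1)\,a_\Delta(x_1,t)\,b(x_\perp,t),\qquad |a_\Delta|\le2,\qquad\int|a_\Delta|^2dx_1=4\pi/\Delta ,
\ee
where $b(x_\perp,t)=\int\beta(k_\perp)e^{ik_\perp\cdot x_\perp-itk_\perp^2}dk_\perp$ is a free wave packet. Let $v>0$ be the distance from $Q$ to the origin. For $|x_\perp|\le vt$, the gradient of the phase in this integral has a modulus at least $vt$. Repeated integration by parts gives, for every $N$,
\be
\label{eq:nsp}
\int_{|x_\perp|\le vt}|b(x_\perp,t)|^2dx_\perp\le C_N\,t^{-N}.
\ee

The overlap of interest is
\be
\label{eq:overlap}
\langle\Phi_\Delta(t),\psi_t\rangle=\langle\Phi_\Delta(0),\psi\rangle+\langle Z_\Delta(t),\psi\rangle,\qquad
Z_\Delta(t)=f(H)e^{itH}\Phi_\Delta(t)-\Phi_\Delta(0).
\ee
Since $\psi$ is integrable, the first term has the limit
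\be
\label{eq:omega}
\omega=\lim_{\Delta\to0}\langle\Phi_\Delta(0),\psi\rangle=2\int\beta(k_\perp)\,w_\psi(k_\perp)\,dk_\perp .
\ee
If $\psi$ is coupled to $I$, the continuity of $w_\psi$ allows us to choose a rational admissible box with $\mathcal E(K)\subset I$ and $\omega\ne0$. It remains to show that the second term in (\ref{eq:overlap}) is small.

We first record two bounds that hold for all $Y$ and $\alpha$:
\be
\label{eq:Zdet}
\|Z_\Delta(0)\|\le C\Delta^{1/2},\qquad\|\partial_tZ_\Delta(t)\|\le C\Delta^{1/2}.
\ee
The second one follows from (\ref{eq:basic}), which gives $\partial_tZ_\Delta=2\pi f(H)e^{itH}\cC(k_1e^{-it\mathcal E}\varphi_\Delta)$. For the first one we use the argument of Davis and Kahan \cite{DavisKahan}. Write $\mathcal E(K)=[E_*-r,E_*+r]$, and let $\sigma'>0$ be the distance from this interval to the complement of $I$. Let $P$ be the spectral projector of $H$ on that complement, and regard $\cS$ as an operator on $L^2(K_\Delta)$. By (\ref{eq:basic}),
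\be
(r+\sigma')\|P\cS\|\le\|P(H-E_*)\cS\|\le r\|P\cS\|+C\Delta .
\ee
Hence $\|Z_\Delta(0)\|\le\|P\cS\|\,\|\varphi_\Delta\|\le C\Delta^{1/2}$.

\subsection{Arbitrary configurations}

We prove Theorem \ref{th:det} by letting $\Delta\to0$ at fixed $t$. By (\ref{eq:Zdet}), $Z_\Delta(t)\to0$ in norm. Equations (\ref{eq:overlap}) and (\ref{eq:omega}), the bound $|a_\Delta|\le2$ and the Cauchy--Schwarz inequality then give
\be
|\omega|^2\le4M_\mu(t)\int\frac{|b(x_\perp,t)|^2}{\langle x\rangle^\mu}dx
=C_\mu M_\mu(t)\int|b(x_\perp,t)|^2\langle x_\perp\rangle^{1-\mu}dx_\perp .
\ee
The norm of $b$ is conserved. By (\ref{eq:nsp}), the last integral is thus $O(t^{1-\mu})$. \hfill$\square$

\subsection{Random filling}

We now prove Theorem \ref{th:main}. We use the packet of width $\Delta_n$ for the times $t\le2^n$, with
\be
\Delta_n=2^{-n/2}n^{-2}\quad\text{in case (i)},\qquad \Delta_n=2^{-\theta n}\quad\text{in case (ii)}.
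\ee
Only the integers $n$ large enough that $2^{-n}\le\Delta_n\le\delta$ are considered. For a rational admissible box $K$, define
\be
F_n(\alpha)=\frac1{n+1}\sum_{m=0}^n\rho(\Delta_n,2^{-m};\alpha).
\ee

\noindent{\it A bound uniform in time:} Suppose that $\mathcal E(K)\subset I$, and write $Z=Z_{\Delta_n}$ and $\|\Psi\|_*=\|\langle x\rangle^{-2}\Psi\|$. We claim that
\be
\label{eq:max}
\EE\sup_{0\le t\le2^n}\|Z(t)\|_*^2\le C\,n^2\,2^n\Delta_n^2\,[1+F_n(\alpha)] .
\ee
As an element of $\mathscr H$, $Z(t)$ equals $[f(H)e^{itL}-1]\cS\varphi_{\Delta_n}$. It belongs to $\mathscr H_A$ with $A=K_{\Delta_n}$, and so does its time derivative. Since $|A|\le C\Delta_n$, the local bound (\ref{eq:local}) applied to (\ref{eq:Zdet}) and (\ref{eq:life}) gives
\begin{gather}
\label{eq:small}
\EE\|Z(0)\|_*^2\le C\Delta_n^2,\qquad\EE\|\partial_tZ(t)\|_*^2\le C\Delta_n^2,\\
\label{eq:incr}
\EE\|Z(t+2^m)-Z(t)\|_*^2\le C\,2^m\Delta_n^2\,\rho(\Delta_n,2^{-m};\alpha).
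\end{gather}

For integer times we use the dyadic decomposition of Rademacher and Menshov. If $t\le2^n$ is an integer, $[0,t]$ is a union of dyadic intervals of distinct lengths $2^m$, with $0\le m\le n$. Therefore
\be
\max_{t=0,\dots,2^n}\|Z(t)-Z(0)\|_*^2\le(n+1)\sum_{m=0}^n\ \sum_{i=0}^{2^{n-m}-1}\|Z((i+1)2^m)-Z(i2^m)\|_*^2 .
\ee
By (\ref{eq:incr}), the mean of the right-hand side is at most $C(n+1)^22^n\Delta_n^2F_n$. For the other times $t\le2^n$, we have $\|Z(t)-Z(\lfloor t\rfloor)\|_*^2\le\int_0^{2^n}\|\partial_sZ(s)\|_*^2ds$. The mean of this integral is at most $C2^n\Delta_n^2$ by (\ref{eq:small}). This proves (\ref{eq:max}).

\medskip
\noindent{\it The exceptional scattering lengths:} We call $\alpha$ exceptional if the series
\be
\label{eq:series}
\sum_nn^2\,2^n\Delta_n^2\,[1+F_n(\alpha)]
\ee
diverges for at least one of the countably many rational admissible boxes. This defines $\mathcal N$ in case (i) and $\mathcal N_\theta$ in case (ii). The definition does not involve $I$, $f$ or $\psi$.

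In case (i), the series is $\sum_nn^{-2}(1+F_n)$. By (\ref{eq:rho}), it is integrable against $d\alpha/(1+\alpha^2)$. Hence $\mathcal N$ has measure zero.

In case (ii), take $0<s<2\theta-1$. Divergence of (\ref{eq:series}) requires that $F_n(\alpha)>2^{sn}$ for infinitely many $n$. Cut a bounded range of $\alpha$ into intervals of length $2^{-n}$. If $F_n>2^{sn}$ at one point of such an interval, the second bound in (\ref{eq:rho}) gives $F_n\ge c\,2^{sn}$ on all of it. The first bound then allows only $O(2^{(1-s)n})$ intervals of this kind. The points covered for infinitely many $n$ thus form a set of Hausdorff dimension at most $1-s$. Letting $s\to2\theta-1$, and taking the countable union over ranges and boxes, we find $\dim\mathcal N_\theta\le2(1-\theta)$.

\medskip
\noindent{\it End of the proof:} Fix a non-exceptional $\alpha$, together with $I$ and $f$. The right-hand side of (\ref{eq:max}) is summable over $n$. With probability one, we therefore have
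\be
\sup_{0\le t\le2^n}\|Z_{\Delta_n}(t)\|_*\to0
\ee
for all the rational admissible boxes with $\mathcal E(K)\subset I$. Take such a configuration and any $\psi$ coupled to $I$, and choose a box with $\omega\ne0$. Since $|\langle Z,\psi\rangle|\le\|Z\|_*\|\langle x\rangle^2\psi\|$, Eq.~(\ref{eq:overlap}) shows that the overlap has a modulus at least $|\omega|/2$, for $n$ large and all $t\le2^n$. We split the overlap into the regions $|x_\perp|>vt$ and $|x_\perp|\le vt$, and we use (\ref{eq:nsp}) with $N=2$ in the second one. This gives
\be
|\omega|/2\le C\Delta_n^{-1/2}\big[P_v(t)^{1/2}+t^{-1}\big].
\ee
For $2^{n-1}\le t\le2^n$, the term $\Delta_n^{-1/2}t^{-1}$ tends to zero as $n\to\infty$. Hence $P_v(t)\ge c\Delta_n$ for these times, which is the stated bound in both cases. \hfill$\square$

\medskip
\noindent{\it Unequal scatterers:} Theorem \ref{th:main} remains true if the site $j$ has the parameter $\alpha+\zeta_j$, where the $\zeta_j$ are bounded real random variables, independent of each other and of $Y$, with any common law. The variables $\zeta_j$ are then included in the disorder. They do not change any imaginary part in appendix \ref{app:abs}, and the equality $\|1_Yy\|=\|q\|$ used there is replaced by $\|1_Yy\|\le(1+\sup_j|\zeta_j|)\|q\|$. With $p=1$, this covers point interactions of random strengths, for almost every shift of their distribution.

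\section{Conclusion}
\label{sec:conclusion}

A lattice randomly filled with identical point scatterers cannot confine a generic matter wave packet above the recoil energy. The spreading is at least diffusive for every configuration and every scattering length. For almost every scattering length, the mean square displacement almost surely grows at least as $t^{3/2}(\ln t)^{-2}$.

In 3D, this proves that a conducting regime exists at high energy for the model of \cite{ACH}, and shows that transport there is faster than diffusion. In 2D, it shows that localization cannot hold at all energies. There is no conflict with the data of \cite{ACH}, which stop at $2E_0$, below $E_{\rm rec}\simeq4.93\,E_0$. If the localization seen there at low energy is taken as established, the 2D system must have a transport edge at or below $E_{\rm rec}$.

Several points are left open. We prove no matching upper bound, although the golden rule suggests that the exponent $3/2$ is exact for $p<1$. We cannot show that the exceptional set $\mathcal N$ is empty. Our bounds do not determine the spectral type, nor do they locate the mobility edges found numerically in 3D. Finally, real scatterers have a finite size, which couples them to the dark waves. One expects it to limit the time range over which superdiffusion can be observed.

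\appendix

\section{Recovering a lattice function from the occupied sites}
\label{app:golf}

We use the Fourier transforms $\hat u(k)=\int e^{-ik\cdot x}u\,dx$ and $\hat y(\vartheta)=\sum_je^{-ij\cdot\vartheta}y_j$. For $E\in\mathcal E(K)$ and $n\ge1$, consider the thin energy shell, folded on the torus,
\be
\Sigma_n=\big\{\vartheta:\ \big|\,|\vartheta+2\pi l|^2-E\,\big|<4^{-n}\text{ for some }l\in\ZZ^D\big\}.
\ee
Let $\Pi_n$ be the projector of $\ell^2(\ZZ^D)$ on the functions whose Fourier transform is supported in $\Sigma_n$. Its diagonal elements are $|\Sigma_n|/(2\pi)^D\le C_04^{-n}$, where $C_0$ depends only on $K$.

The following lemma says that a lattice function is controlled by its values on the occupied sites and by its off-shell part. The function is allowed to depend on $Y$. The proof adapts the ``golfing scheme'' that Gross introduced for matrix recovery \cite{Gross}, with shells that shrink at each step.

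\begin{lemma}
\label{lem:golf}
Let $r_0\in\ell^2(\ZZ^D)$ be non-random. On an enlarged probability space there is a random variable $X\ge0$ with $\EE X^2\le C\|r_0\|^2$ such that, almost surely, for all $y\in\ell^2(\ZZ^D)$,
\be
\label{eq:golf}
|\langle r_0,y\rangle|\le X\Big[\|1_Yy\|+\sup_{n\ge1}4^{-n}\|(1-\Pi_n)y\|\Big].
\ee
\end{lemma}

\noindent{\it Proof:} We realize $Y$ as the union of independent random fillings $Y_n$, $n\ge1$, with probabilities $p_n=1-(1-p)^{2^{-n}}$. This is possible because $\prod_n(1-p_n)=1-p$. By Bernoulli's inequality, $p_n\ge2^{-n}p$. Define recursively
\be
s_n=(1-p_n^{-1}1_{Y_n})\,r_{n-1},\qquad r_n=\Pi_ns_n .
\ee
Given $Y_1,\dots,Y_{n-1}$, the components of $s_n$ are independent and centered, with variances at most $|r_{n-1,j}|^2/p_n$. Therefore
\be
\EE\|s_n\|^2\le\frac{2^n}{p}\,\EE\|r_{n-1}\|^2,\qquad\EE\|r_n\|^2\le\frac{C_0}{2^np}\,\EE\|r_{n-1}\|^2 .
\ee
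It follows that $\EE\|r_n\|^2\le(C_0/p)^n2^{-n(n+1)/2}\|r_0\|^2$, which decreases faster than any exponential. By Minkowski's inequality, the variable
\be
X=\sum_{n\ge1}\big(p_n^{-1}\|r_{n-1}\|+4^n\|s_n\|\big)
\ee
satisfies $\EE X^2\le C\|r_0\|^2$. In particular, $r_n\to0$ almost surely. Summing the identities
$r_{n-1}-r_n=p_n^{-1}1_{Y_n}r_{n-1}+(1-\Pi_n)s_n$
and taking the scalar product with $y$, we obtain
\be
\langle r_0,y\rangle=\sum_{n\ge1}\Big[p_n^{-1}\langle r_{n-1},1_{Y_n}y\rangle+\langle s_n,(1-\Pi_n)y\rangle\Big].
\ee
Since $Y_n\subset Y$, this gives (\ref{eq:golf}). \hfill$\square$

\section{Spectral function of the bright waves}
\label{app:abs}

We prove Proposition \ref{pr:spec}. Set $\phi=\cC\varphi$ and $z=E+i\eta$. We use (\ref{eq:krein}) to define $u$ and $q$ also for complex $\alpha$, the case $\im\alpha<0$ corresponding to absorbing scatterers. In Fourier space,
\be
\label{eq:uhat}
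\hat u(k)=\frac{\hat\phi(k)+\hat q(k)}{|k|^2-z}.
\ee

\noindent{\it Analyticity and positivity:} The function $\hat q$ is periodic. Restricting (\ref{eq:uhat}) to a fixed period cell that does not meet $K\pm\pi e_1$, where $\hat\phi$ vanishes, we find a constant $c_1>0$ such that
\be
\label{eq:c1}
\|\Gamma(z)q\|^2\ge c_1\|q\|^2,\qquad\|u\|^2\ge c_1\|q\|^2 .
\ee
By (\ref{eq:Lam}), $\im\Lambda(z)=\eta\,\Gamma(z)^*\Gamma(z)\ge c_1\eta$. Hence $\alpha-\Lambda_Y(z)$ is invertible in the half-plane $\im\alpha<c_1\eta$, and its inverse has a norm at most $(c_1\eta-\im\alpha)^{-1}$. The function $\langle\phi,u\rangle$ is thus analytic in this half-plane, and bounded for $\im\alpha\le0$.

Let $u_0=R_0(z)\phi$, and let $y_0=\Gamma(\bar z)^*\phi$ be its restriction to the lattice. Then $\im\langle\phi,u_0\rangle=\eta\|u_0\|^2$. From $\phi=(-\nabla^2-\bar z)u_0-2i\eta u_0$ we get $\langle\phi,\Gamma(z)q\rangle=\langle y_0,q\rangle+2i\eta\langle u_0,\Gamma(z)q\rangle$. Finally, (\ref{eq:krein}) gives $\im\langle y_0,q\rangle=\eta\|\Gamma(z)q\|^2-\im\alpha\,\|q\|^2$. Adding these contributions, we obtain the flux balance
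\be
\label{eq:flux}
h_Y(\alpha)\equiv\im\langle\phi,u\rangle=\eta\|u\|^2-\im\alpha\,\|q\|^2 .
\ee
By (\ref{eq:c1}), $h_Y$ is a non-negative harmonic function for $\im\alpha<c_1\eta$. Harnack's inequality in this half-plane gives $h_Y(\alpha)\le Ch_Y(\alpha')$ for real points with $|\alpha-\alpha'|\le\eta$. Averaging over $Y$ proves the second bound in (\ref{eq:spec}).

As in the usual spectral averaging argument \cite{SimonWolff}, the Poisson formula gives
\be
\int_\RR\frac{h_Y(\alpha)\,d\alpha}{1+\alpha^2}=\pi\,h_Y(-i).
\ee
It remains to show that $\EE\,h_Y(-i)\le C\|\varphi\|^2$.

\medskip
\noindent{\it Absorbing scatterers:} From now on $\alpha=-i$, so that $\|q\|^2\le|\langle\phi,u\rangle|$ by (\ref{eq:flux}). The regular part of $u$ on the lattice is
\be
y=y_0+\Lambda(z)q .
\ee
By (\ref{eq:krein}), $y_j=\alpha q_j$ for $j\in Y$, and therefore $\|1_Yy\|=\|q\|$. The values of $y$ on the empty sites are not known, and Lemma \ref{lem:golf} will serve to eliminate them.

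The Poisson summation formula and (\ref{eq:Lam}) give
\begin{gather}
\label{eq:yhat}
\hat y(\vartheta)=\sum_l\frac{\hat\phi(\vartheta+2\pi l)}{|\vartheta+2\pi l|^2-z}+\hat\Lambda(\vartheta;z)\,\hat q(\vartheta),\\
\label{eq:Lhat}
\hat\Lambda(\vartheta;z)=\hat\Lambda(\vartheta;-1)+\sum_l\Big[\frac1{|\vartheta+2\pi l|^2-z}-\frac1{|\vartheta+2\pi l|^2+1}\Big].
\end{gather}
The symbol $\hat\Lambda(\vartheta;-1)$ is bounded. The brackets are $O(|l|^{-4})$ at large $l$, so the series converges for $D\le3$.

Let $r_0$ be the restriction of $\phi$ to the lattice. Then $\|r_0\|^2=(2\pi)^D\|\varphi\|^2$. The function $\hat\phi$ is supported in $K\pm\pi e_1$, and for $k\in K$ and $\vartheta=k+\pi e_1$ we have
\be
\label{eq:bright}
\hat\phi(k+\pi e_1)=\hat\phi(k-\pi e_1)=\tfrac12\hat r_0(\vartheta).
\ee
We draw two consequences from these formulas.

First, outside $\Sigma_n$ all the denominators containing $z$ have a modulus at least $4^{-n}$. Thus $|\hat y|\le C4^n(|\hat r_0|+|\hat q|)$ there, which means that
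\be
\label{eq:off}
\sup_{n\ge1}4^{-n}\|(1-\Pi_n)y\|\le C(\|r_0\|+\|q\|).
\ee

Second, let $\vartheta=k+\pi e_1$ with $k\in K$. By (\ref{eq:adm}), the only denominators that can be small are those with $l=0$ and $l=-e_1$. According to (\ref{eq:uhat}), their total contribution to $\hat y(\vartheta)$ is $\hat u(k+\pi e_1)+\hat u(k-\pi e_1)$. Hence
\be
\big|\hat y(\vartheta)-\hat u(k+\pi e_1)-\hat u(k-\pi e_1)\big|\le C|\hat q(\vartheta)| .
\ee
Together with (\ref{eq:bright}) and Parseval's identity, this gives
\be
\label{eq:on}
\big|2\langle\phi,u\rangle-\langle r_0,y\rangle\big|\le C\|r_0\|\,\|q\| .
\ee
It is here that the bright character of $\phi$ matters: its overlap with $u$ is determined by lattice values.

We now apply Lemma \ref{lem:golf} to $\langle r_0,y\rangle$. Using (\ref{eq:off}), (\ref{eq:on}) and $\|1_Yy\|=\|q\|$, we find
\be
|\langle\phi,u\rangle|\le C\,(X+\|r_0\|)\,(\|r_0\|+\|q\|)\le C\,(X+\|r_0\|)\,\big(\|r_0\|+|\langle\phi,u\rangle|^{1/2}\big).
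\ee
Solving this quadratic inequality gives $|\langle\phi,u\rangle|\le C(X+\|r_0\|)^2$. Therefore $\EE\,h_Y(-i)\le C\|r_0\|^2\le C\|\varphi\|^2$, uniformly in $E\in\mathcal E(K)$ and $0<\eta\le1$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{OpenAI} OpenAI, {\it Pure-point spectrum for the two-dimensional Anderson model at every positive disorder}, and {\it Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprints, github.com/openai/math (2026).
\bibitem{Gavish} U. Gavish and Y. Castin, Phys. Rev. Lett. {\bf 95}, 020401 (2005).
\bibitem{Massignan} P. Massignan and Y. Castin, Phys. Rev. A {\bf 74}, 013616 (2006).
\bibitem{ACH} M. Antezza, Y. Castin, and D. A. W. Hutchinson, Phys. Rev. A {\bf 82}, 043602 (2010), arXiv:1006.4429.
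\bibitem{Borrmann} G. Borrmann, Phys. Z. {\bf 42}, 157 (1941).
\bibitem{ElgartSodin} A. Elgart and S. Sodin, {\it The trimmed Anderson model at strong disorder: localisation and its breakup}, arXiv:1409.8009.
\bibitem{KirschKrishna} W. Kirsch and M. Krishna, {\it Quantum lattice wave guides with randomness: localisation and delocalisation}, arXiv:2006.13686.
\bibitem{HKK1} P. D. Hislop, W. Kirsch, and M. Krishna, {\it Eigenfunctions and quantum transport with applications to trimmed Schr\"odinger operators}, arXiv:2401.07262.
\bibitem{HKK2} P. D. Hislop, W. Kirsch, and M. Krishna, {\it Dynamical localization and delocalization for random Schr\"odinger operators with $\delta$-interactions in $\RR^3$}, arXiv:2509.00824.
\bibitem{Dunlap} D. H. Dunlap, K. Kundu, and P. Phillips, Phys. Rev. B {\bf 40}, 10999 (1989); D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. {\bf 65}, 88 (1990).
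\bibitem{Nodal} Y.-P. Wang, J. Ren, and C. Fang, arXiv:2404.16927; S. Huang, Y.-P. Wang, J. Ren, and C. Fang, arXiv:2511.09629.
\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. {\bf 233}, 27 (2003).
\bibitem{DKS} M. Drabkin, W. Kirsch, and H. Schulz-Baldes, {\it Transport in the random Kronig-Penney model}, arXiv:1207.0295.
\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, {\it Solvable Models in Quantum Mechanics} (Springer, New York, 1988), Chaps. III.1 and III.4.
\bibitem{Stationary} M. Duerinckx and C. Shirley, J. Math. Phys. {\bf 62}, 072106 (2021).
\bibitem{DavisKahan} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{Gross} D. Gross, IEEE Trans. Inf. Theory {\bf 57}, 1548 (2011).
\bibitem{SimonWolff} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986). The equivalence of a Cauchy average with an imaginary shift also underlies the model of P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
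\end{thebibliography}
\end{document}
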